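\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rmin}{r_{\min}}

\begin{document}

\title{Hegselmann--Krause Dynamics in a Bounded Opinion Space:\\
Reciprocity and the Optimal Convergence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bounded confidence models, each of $n$ agents repeatedly replaces its
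opinion by the average of the opinions that are close enough to its own.
With heterogeneous bounds these models need not converge. They do converge
when all interactions are reciprocal, but the best published bound on the
convergence time in dimension two or more is $O(n^4)$, even for equal bounds.
We determine the worst-case convergence time of reciprocal systems in a
bounded opinion space. Let $L$ be the initial diameter divided by the smallest
bound. For fixed $L\ge4$, this time is $\Theta(n^2)$ in every dimension, with
constants independent of the dimension. For the classical Hegselmann--Krause
model we prove the bound $O(L^2n^2)$, and we construct high-dimensional
trajectories with $L\le3$ that last $\Omega(n^2)$ steps. Without reciprocity,
the time before agreement and the number of edge changes are $O(L^6(n^2+B))$,
where $B$ is the cumulative number of one-way interactions. This estimate
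covers the bounded confidence and bounded influence systems of Mirtabatabaei
and Bullo. Finally, for any diameter and dimension, a classical trajectory
whose components never rejoin stops within $O(n^3)$ steps, which is also
optimal.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 91D30, 93A14, 93D30, 68Q25

\section{Introduction}
Opinion dynamics describes a population whose members compromise with those
who already think like them. The opinions determine who listens to whom, and
this network in turn moves the opinions. The two basic questions about such a
feedback loop are whether it comes to rest and how long this takes. They are
usually posed for opinions in a fixed set, such as an interval or a simplex,
with fixed confidence bounds and a large number of agents. The same questions
arise for rendezvous of mobile robots and for clustering by local averaging.

\subsection{Literature Review}
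In the model of Hegselmann and Krause (HK) \cite{HK}, all agents have the same
confidence bound. Mirtabatabaei and Bullo \cite{MB} studied two heterogeneous
versions: in the \emph{synchronized bounded confidence} (SBC) model the bound
belongs to the listener, and in the \emph{synchronized bounded influence} (SBI)
model it belongs to the speaker. They conjectured that every trajectory
converges and that its topology is eventually constant, and they gave
sufficient conditions for reaching agreement in finite time. Both conjectures
have recently been disproved. Hegarty, Ognissanti, and Wedin \cite{HOW1} showed
that the topology can switch forever. Nonconvergent trajectories were found by
Etesami and Touri \cite{ET} for SBC systems and in \cite{HOW2} for SBI systems;
see also \cite{PZ}.

These examples depend on agents who listen without being listened to. When all
interactions are reciprocal, convergence follows from a theorem of Lorenz
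\cite{Lor}, and the remaining question is its speed. For the scalar HK model,
the bound $O(n^5)$ of Mart\'inez, Bullo, Cort\'es, and Frazzoli \cite{MBCF} was
lowered to $O(n^3)$ in \cite{BBCN,MT}. The proof in \cite{BBCN} follows the
leftmost agent, and gives $O(n^2)$ on a fixed interval. In higher dimension,
the successive bounds are $O(n^{10}d^2)$ \cite{BBCN}, $O(n^8)$ \cite{EB}, and
Martinsson's $O(n^4)$ \cite{Mar}. To our knowledge, no better bound has been
published even for opinions in a fixed ball. Lower bounds of order $n^2$ appear
in \cite{BBCN,WH}, and one of order $n^3$ on the line in \cite{Cubic}. In all of
these examples the diameter grows in proportion to $n$. Reciprocal systems in
which each pair has its own bound are studied in \cite{CW,Ete}.

Our proofs use three earlier ideas. The first is the energy function of
Roozbehani, Megretski, and Frazzoli \cite{RMF}, together with the agent-by-agent
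accounting of this energy by Chazelle and Wang \cite{CW}. The second is
Martinsson's active part of the energy \cite{Mar}. The third is the
degree-weighted variance. Olshevsky and Tsitsiklis \cite{OT} used it to prove
polynomial convergence of averaging when degrees are constant in time, and they
showed that fluctuating degrees can make convergence exponentially slow.

\subsection{Contributions}
We allow a separate bound for every ordered pair of agents, so that the HK, SBC,
and SBI models are special cases. Let $L\ge1$ bound the ratio of the initial
diameter to the smallest bound. All implied constants below are absolute; in
particular, they do not depend on the dimension.

(1) Every reciprocal system reaches agreement within $O(L^6n^2)$ steps, and
every HK system within $O(L^2n^2)$ steps. The same bounds hold for the total
number of edges ever inserted or deleted. Thus, for fixed $L$, an average pair
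of agents changes its relation only a bounded number of times.

(2) The exponent of $n$ is optimal. We give scalar reciprocal systems with two
distinct bounds, and high-dimensional HK systems, that have $L\le4$ and need
$\Omega(n^2)$ steps.

(3) Without reciprocity, the estimates persist with $n^2+B$ in place of $n^2$,
where $B$ is the cumulative number of one-way edges. Hence an SBC or SBI
trajectory can avoid agreement only by using one-way edges at a positive rate,
and the required rate does not decrease with $n$.

(4) An HK trajectory whose components never rejoin stops within $O(n^3)$ steps,
whatever its diameter and dimension. This extends the optimal scalar bound, and
it covers every trajectory that stays connected.

Earlier energy arguments bound from below the energy lost in a single step.
That loss can be as small as $n^{-2}$, out of a total of $n^2$, so they cannot
go below $n^4$ \cite{Mar}. We use the energy for a different purpose, namely, to
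pay for the degree fluctuations in a smoothed degree-weighted variance.

\subsection{Organization}
Section~\ref{sec:model} defines the models and classifies their edges.
Section~\ref{sec:step} establishes identities and inequalities for a single
update. The upper bounds are proved in Section~\ref{sec:conv} and the lower
bounds in Section~\ref{sec:slow}. Section~\ref{sec:concl} states what remains
open.

\section{Mathematical Models}\label{sec:model}
Each agent $i\in\{1,\dots,n\}$ holds an opinion $x_i\in\real^d$, and
$\|\cdot\|$ denotes the Euclidean norm. Given a \emph{bounds matrix} with entries
$r_{ij}>0$, the \emph{proximity digraph} of $x=(x_1,\dots,x_n)$ has an edge
$(i,j)$ whenever $j$ belongs to
\[
 \N_i(x)=\{j:\|x_i-x_j\|\le r_{ij}\}.
\]
In particular, it contains all self-loops. The \emph{length} of the edge is
$\|x_i-x_j\|$. The opinions evolve by
\begin{equation}\label{eq:system}
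 x_i(t+1)=\frac1{|\N_i(x(t))|}\sum_{j\in\N_i(x(t))}x_j(t).
\end{equation}
We call \eqref{eq:system}
\begin{itemize}
\item an \emph{SBC system} if $r_{ij}=r_i$, and an \emph{SBI system} if
  $r_{ij}=r_j$;
\item a \emph{reciprocal system} if $r_{ij}=r_{ji}$ for all $i,j$; and
\item an \emph{HK system} if all $r_{ij}$ are equal.
\end{itemize}
For example, the intersection and the union of the SBC and SBI digraphs define
reciprocal systems, with $r_{ij}=\min\{r_i,r_j\}$ and $r_{ij}=\max\{r_i,r_j\}$.

Following \cite{MB}, we call $x$ an \emph{agreement opinion vector} if all edges
of its digraph have length zero. Such a vector is a fixed point. The
\emph{agreement time} of a trajectory is the first time at which it is an
agreement opinion vector. A fixed point of a reciprocal system is constant on
each connected component, so in that case the agreement time is the usual
termination, or freezing, time. We set
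\[
 \rmin=\min_{i,j}r_{ij},\qquad
 L=\max\Big\{1,\ \max_{i,j}\frac{\|x_i(0)-x_j(0)\|}{\rmin}\Big\}.
\]

\subsection{Edges Classification}
An edge $(i,j)$ is \emph{mutual}, written $i\sim j$, if $(j,i)$ is also an edge.
Otherwise it is \emph{one-way}. All sums over pairs run over ordered pairs and
include the diagonal.

\begin{definition}[Activity and one-way count]
The \emph{activity} at time $t$ is
\[
 E(t)=\sum_{i\sim j}\min\Big\{1,\frac{\|x_i(t)-x_j(t)\|^2}{\rmin^2}\Big\},
\]
where the sum is over the mutual edges of $x(t)$. We let $b(t)$ be the number of
one-way edges of $x(t)$, and put $B(T)=\sum_{t=0}^Tb(t)$.
\end{definition}

For a reciprocal system $B(T)=0$. For an HK system, $E$ is the active energy of
\cite{Mar}.

\subsection{Normalization}
From now on we scale and translate so that $\rmin=1$ and $x_1(0)=0$. Since
opinions never leave the convex hull of the initial opinions, we have:
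\begin{itemize}
\item[(P1)] if $\|x_i-x_j\|\le1$, then $i\sim j$; and
\item[(P2)] all opinions at all times lie in one convex set that contains the
  origin and has diameter at most $L$.
\end{itemize}

\section{Properties of a Single Update}\label{sec:step}
Fix a time $t$, and write $x=x(t)$, $y=x(t+1)$, and $v_i=y_i-x_i$. The relation
$\sim$ always refers to $x$. For each pair, put
\[
 u_{ij}=x_i-x_j,\qquad z_{ij}=\tfrac12(x_i+x_j),\qquad s_{ij}=v_i+v_j,
\]
and define $u'_{ij}$ and $z'_{ij}$ in the same way from $y$. Because
$z'_{ij}-z_{ij}=s_{ij}/2$, property (P2) gives
\begin{equation}\label{eq:zlip}
 \big|\|z_{ij}\|^2-\|z'_{ij}\|^2\big|\le L\|s_{ij}\|.
\end{equation}

\begin{definition}[Dissipation, spread, and residual]
The \emph{dissipation} $Q=Q(t)$, the \emph{spread} $V$, and the \emph{residual}
$\xi_i$ of agent $i$ are
\[
 Q=\sum_{i\sim j}\|s_{ij}\|^2,\qquad
 V=\sum_{i\sim j}\|x_j-y_i\|^2,\qquad
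 \xi_i=\sum_{j:\,j\sim i}(x_j-y_i).
\]
\end{definition}

The vectors $x_j-y_i$ sum to zero over $j\in\N_i(x)$. Hence $-\xi_i$ is their
sum over the one-way edges leaving $i$, and
\begin{equation}\label{eq:xi}
 \sum_i\|\xi_i\|\le Lb .
\end{equation}

\subsection{Balance Laws}
The first identity below is a weighted form of the energy accounting in
\cite{CW}. The second describes the decrease of a degree-weighted variance.

\begin{lemma}[Balance laws]\label{lem:balance}
Let $h_1,\dots,h_n$ be real numbers and $h_{ij}=(h_i+h_j)/2$. Then
\begin{align}
 \sum_{i\sim j}h_{ij}\big(\|u_{ij}\|^2-\|u'_{ij}\|^2\big)
 &=\sum_{i\sim j}h_{ij}\|s_{ij}\|^2
  +\sum_{i\sim j}(h_i-h_j)\ip{u'_{ij}}{s_{ij}}
  +4\sum_ih_i\ip{\xi_i}{v_i},\label{eq:energy}\\
 \sum_{i\sim j}\big(\|z_{ij}\|^2-\|z'_{ij}\|^2\big)
 &=V-\frac Q4+\sum_i\ip{\xi_i}{x_i+y_i}.\label{eq:moment}
\end{align}
\end{lemma}
\begin{proof}
Regarding \eqref{eq:energy}, let $p_{ij}=\ip{x_j-y_i}{v_i}$. Substituting
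$u'_{ij}=u_{ij}+v_i-v_j$ and expanding, we find
\[
 \|u_{ij}\|^2-\|u'_{ij}\|^2=\|s_{ij}\|^2+2(p_{ij}+p_{ji}),\qquad
 p_{ij}-p_{ji}=-\ip{u'_{ij}}{s_{ij}}.
\]
Moreover,
\[
 2h_{ij}(p_{ij}+p_{ji})=2h_ip_{ij}+2h_jp_{ji}-(h_i-h_j)(p_{ij}-p_{ji}).
\]
Now sum over the mutual edges, using the symmetry of $\sim$ and the equality
$\sum_{j:\,j\sim i}p_{ij}=\ip{\xi_i}{v_i}$.

Regarding \eqref{eq:moment}, we have
$\|z_{ij}\|^2=\frac12(\|x_i\|^2+\|x_j\|^2)-\frac14\|u_{ij}\|^2$. By symmetry, the
left side of \eqref{eq:moment} is therefore
\[
 \sum_{i\sim j}\big(\|x_j\|^2-\|y_i\|^2\big)
 -\frac14\sum_{i\sim j}\big(\|u_{ij}\|^2-\|u'_{ij}\|^2\big).
\]
The first sum equals $V+2\sum_i\ip{\xi_i}{y_i}$. The second equals
$Q+4\sum_i\ip{\xi_i}{v_i}$, by \eqref{eq:energy} with $h_i=1$. It remains to note
that $2y_i-v_i=x_i+y_i$.
\end{proof}

The next lemma is the standard energy estimate \cite{RMF,CW}, with an added term
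for one-way edges.

\begin{lemma}[Total dissipation]\label{lem:diss}
For every system and every $T\ge0$,
\[
 \sum_{t=0}^TQ(t)\le L^2\big(n^2+4B(T)\big).
\]
For an HK system, the sum is at most $n^2$.
\end{lemma}
\begin{proof}
Let $\rho_{ij}=\min\{r_{ij},r_{ji},L\}$. By (P2), $i\sim j$ if and only if
$\|u_{ij}\|\le\rho_{ij}$. Define
$W(x)=\sum_{i,j}(\rho_{ij}^2-\|u_{ij}\|^2)_+$, where $(\cdot)_+$ is the positive
part. Keeping in $W(y)$ only the pairs with $i\sim j$, and using
\eqref{eq:energy} and \eqref{eq:xi}, we get
\[
 W(y)-W(x)\ge\sum_{i\sim j}\big(\|u_{ij}\|^2-\|u'_{ij}\|^2\big)\ge Q-4L^2b.
\]
Sum over time. In general $0\le W\le L^2n^2$, and for an HK system
$0\le W\le n^2$.
\end{proof}

\subsection{Geometric Properties of the Proximity Digraph}
We call a pair $(i,j)$ \emph{short} if $\|u_{ij}\|\le1/2$. Short pairs are mutual
edges. The following estimates use (P1) to find many common neighbors. They
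involve no packing argument, which is why the dimension does not enter.

\begin{lemma}[Consequences of proximity]\label{lem:geom}
In every update:
\begin{enumerate}
\item\label{geom1} $E\le32V$; and
\item\label{geom2} $\displaystyle\sum_{(i,j)\ \mathrm{short}}\|v_i-v_j\|^2\le4Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regarding statement~\ref{geom1}, let $d_i$ be the number of agents $k\sim i$, and
let $\sigma_i^2=d_i^{-1}\sum_{k:\,k\sim i}\|x_k-y_i\|^2$. We claim that, for
$i\sim j$,
\begin{equation}\label{eq:edge}
 \min\{1,\|u_{ij}\|^2\}\le12(\sigma_i^2+\sigma_j^2)
   +4\|x_j-y_i\|^2+4\|x_i-y_j\|^2 .
\end{equation}
We may assume that the right side is less than one. Then $\sigma_i^2<1/12$ and
$\|x_j-y_i\|<1/2$. By Markov's inequality, at least $2d_i/3$ of the agents
$k\sim i$ satisfy $\|x_k-y_i\|\le1/2$, and each of them has $k\sim j$ by (P1).
The same holds with $i$ and $j$ exchanged. Thus the set
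$J=\{k:k\sim i,\ k\sim j\}$ has at least $\frac23\max\{d_i,d_j\}$ elements, and
\[
 \|y_i-y_j\|^2\le\frac2{|J|}\sum_{k\in J}
 \big(\|x_k-y_i\|^2+\|x_k-y_j\|^2\big)\le3(\sigma_i^2+\sigma_j^2).
\]
Since $\|u_{ij}\|^2\le3(\|x_i-y_j\|^2+\|y_j-y_i\|^2+\|y_i-x_j\|^2)$, inequality
\eqref{eq:edge} follows. Summing it and using $\sum_id_i\sigma_i^2=V$ gives
$E\le24V+8V$.

Regarding statement~\ref{geom2}, let $g_i\ge1$ be the number of agents $k$ for
which $(i,k)$ is short, and let $Q_i=\sum_{k:\,k\sim i}\|s_{ik}\|^2$. Take a
short pair $(i,j)$ with $g_i\ge g_j$. If $(i,k)$ is short, then $k\sim i$ and
$k\sim j$ by (P1). Also $v_i-v_j=s_{ik}-s_{jk}$. Averaging over these $g_i$
agents $k$ gives
\[
 \|v_i-v_j\|^2\le\frac{2(Q_i+Q_j)}{g_i}\le\frac{2Q_i}{g_i}+\frac{2Q_j}{g_j}.
\]
The last bound is symmetric in $i$ and $j$, so it holds for every short pair.
Agent $i$ is the first entry of $g_i$ short pairs and the second entry of $g_i$
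short pairs. The sum is therefore at most $4\sum_iQ_i=4Q$.
\end{proof}

\section{Convergence Analysis}\label{sec:conv}
If the digraph were constant and undirected, then \eqref{eq:moment} would
telescope, and Lemmas~\ref{lem:diss} and~\ref{lem:geom} would bound the total
activity. To handle a changing digraph, we give each pair a continuous weight
that equals one at distance zero and vanishes before the edge can break. The
resulting errors are of order $\sqrt{EQ}+Q$, and so they can be absorbed by the
activity and the dissipation.

\subsection{Bounds on the Total Activity}

\begin{proposition}[Total activity for arbitrary bounds]\label{prop:general}
For every system and every $T\ge0$,
\[
 \sum_{t=0}^TE(t)\le2\cdot10^6\,L^6\big(n^2+B(T)\big).
\]
\end{proposition}
\begin{proof}
Let $\chi_{ij}=(1-4\|u_{ij}\|^2)_+$ and $\chi'_{ij}=(1-4\|u'_{ij}\|^2)_+$, and
define
\[
 \Phi(x)=\sum_{i,j}\chi_{ij}\big(L^2-\|z_{ij}\|^2\big).
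\]
By (P2), $0\le\Phi\le L^2n^2$ along the trajectory. We split the increment as
\begin{equation}\label{eq:split}
 \Phi(y)-\Phi(x)=\sum_{i,j}(\chi'_{ij}-\chi_{ij})\big(L^2-\|z'_{ij}\|^2\big)
   +\sum_{i\sim j}\chi_{ij}\big(\|z_{ij}\|^2-\|z'_{ij}\|^2\big).
\end{equation}

In the first sum, a pair that is not short has $\chi_{ij}=0$ and contributes a
nonnegative term. For a short pair,
\[
 \chi'_{ij}-\chi_{ij}\ge4\big(\|u_{ij}\|^2-\|u'_{ij}\|^2\big)
 \ge-8\|u_{ij}\|\,\|v_i-v_j\|-4\|v_i-v_j\|^2 .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:geom}\ref{geom2}, the first
sum is at least $-16L^2(\sqrt{EQ}+Q)$.

In the second sum, we use $0\le1-\chi_{ij}\le2\min\{1,\|u_{ij}\|\}$. By
\eqref{eq:zlip} and the Cauchy--Schwarz inequality, replacing every $\chi_{ij}$
by one changes this sum by at most $2L\sqrt{EQ}$. By \eqref{eq:moment} and
\eqref{eq:xi}, the second sum is therefore at least
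\[
 V-\tfrac14Q-2L^2b-2L\sqrt{EQ}.
\]

We insert both estimates in \eqref{eq:split}, and apply
Lemma~\ref{lem:geom}\ref{geom1} and the inequality
$18L^2\sqrt{EQ}\le E/64+5184L^4Q$. This gives
\[
 \Phi(y)-\Phi(x)\ge\frac E{32}-18L^2\sqrt{EQ}-17L^2Q-2L^2b
 \ge\frac E{64}-5201L^4Q-2L^2b .
\]
Summing over $t=0,\dots,T$ and applying Lemma~\ref{lem:diss} proves the claim.
\end{proof}

When all bounds are equal, the weights can be taken to be the terms of the
energy itself. Identity \eqref{eq:energy} then removes the largest error term.

\begin{proposition}[Total activity for equal bounds]\label{prop:HK}
Every HK system satisfies
\[
 \sum_{t\ge0}E(t)\le26000\,L^2n^2 .
\]
\end{proposition}
\begin{proof}
Write $a_{ij}=\|u_{ij}\|^2$ and $a'_{ij}=\|u'_{ij}\|^2$. We omit the subscripts
$ij$ from $a$, $u$, $z$, and $s$. Here $i\sim j$ means $a\le1$, and all residuals
vanish. Hence $\sum_{i\sim j}a=E$, and \eqref{eq:energy} with $h_i=1$ gives
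$\sum_{i\sim j}a'=E-Q$. Consequently,
\begin{equation}\label{eq:cs}
 \sum_{i\sim j}\|u'\|\,\|s\|\le\sqrt{EQ}.
\end{equation}
Define
\[
 \Psi(x)=\sum_{i,j}(1-a)_+\Big(2L^2-\|z\|^2-\frac{1+a}8\Big).
\]
By (P2), the second factor lies in $[0,2L^2]$, so $0\le\Psi\le2L^2n^2$. We bound
$\Psi(y)$ from below by keeping only the pairs with $i\sim j$ and replacing
$(1-a')_+$ by $1-a'$. Thus
\[
 \Psi(y)-\Psi(x)\ge\sum_{i\sim j}\Big[(a-a')\big(2L^2-\|z\|^2\big)
  -\frac{a^2-a'^2}8+(1-a')\big(\|z\|^2-\|z'\|^2\big)\Big].
\]
Take $h_i=2L^2-\|x_i\|^2\ge1$. Then $2L^2-\|z\|^2=h_{ij}+a/4$, and the first two
terms in the bracket add up to $h_{ij}(a-a')+(a-a')^2/8$. Therefore,
\[
 \Psi(y)-\Psi(x)\ge\sum_{i\sim j}h_{ij}(a-a')
  +\sum_{i\sim j}(1-a')\big(\|z\|^2-\|z'\|^2\big).
\]
On every edge $|h_i-h_j|\le2L$. By \eqref{eq:energy} and \eqref{eq:cs}, the first
sum is at least $Q-2L\sqrt{EQ}$. No agent moves by more than one, so
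$\|u'\|\le3$ on every edge. By \eqref{eq:moment}, \eqref{eq:zlip}, and
\eqref{eq:cs}, the second sum is at least $V-Q/4-3L\sqrt{EQ}$. With
Lemma~\ref{lem:geom}\ref{geom1}, we obtain
\[
 \Psi(y)-\Psi(x)\ge\frac E{32}-5L\sqrt{EQ}\ge\frac E{64}-400L^2Q .
\]
By Lemma~\ref{lem:diss}, $\sum_tE(t)\le64(2+400)L^2n^2$.
\end{proof}

\subsection{Agreement Time and Changes of Topology}

\begin{lemma}[Sufficient condition for agreement]\label{lem:agree}
If $E(t)+E(t+1)+b(t)+b(t+1)<1/8$, then $x(t+1)$ is an agreement opinion vector.
\end{lemma}
\begin{proof}
At both times all edges are mutual. They are also shorter than $1/4$, because a
mutual edge between distinct agents is counted twice in $E$. By (P1), the
relation $\sim$ at time $t$ is then transitive. Each of its equivalence classes
moves to a single point, and each agent moves by less than $1/4$. Agents in
different classes are more than one apart at time $t$, and hence more than $1/2$
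apart at time $t+1$. They are therefore not joined at time $t+1$.
\end{proof}

\begin{theorem}[Quadratic bounds]\label{thm:main}
There is an absolute constant $C$ with the following property. Consider any
trajectory of \eqref{eq:system}, in any dimension. Let $\Lambda=L^2$ for an HK
system and $\Lambda=L^6$ otherwise. Then, for every $T\ge0$:
\begin{enumerate}
\item\label{main1} $\sum_{t=0}^TE(t)\le C\Lambda(n^2+B(T))$;
\item\label{main2} the total number of edge insertions and deletions up to time
  $T$ is at most $C\Lambda(n^2+B(T))$; and
\item\label{main3} if $x(T)$ is not an agreement opinion vector, then
  $T\le C\Lambda(n^2+B(T))$.
\end{enumerate}
\end{theorem}

\begin{remark}[Interpretation of Theorem~\ref{thm:main}]
For fixed $L$, a population starts with a budget of order $n^2$. Every change of
an edge, and every two steps spent before agreement, use a fixed amount of it.
Only one-way edges can replenish the budget, and each of them adds a bounded
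amount per step.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement~\ref{main1} restates Propositions~\ref{prop:general}
and~\ref{prop:HK}.

Regarding statement~\ref{main2}, suppose that the edge $(i,j)$ is present at time
$t$ and absent at time $t+1$. Then $\|u'_{ij}\|>1$. Hence the edge is one-way, or
it is mutual and longer than $1/2$, or it is short and $\|v_i-v_j\|>1/2$. By
Lemma~\ref{lem:geom}\ref{geom2}, there are at most $b(t)+4E(t)+16Q(t)$ such
edges. Statement~\ref{main1} and Lemma~\ref{lem:diss} bound the sum of this
quantity over time. The number of insertions exceeds the number of deletions by
at most $n^2$.

Regarding statement~\ref{main3}, agreement opinion vectors are fixed points, so
none of $x(1),\dots,x(T)$ is one. Applying Lemma~\ref{lem:agree} for
$t=0,\dots,T-1$ gives $T/8\le2\sum_{t=0}^TE(t)+2B(T)$. Now use
statement~\ref{main1}, and enlarge $C$.
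\end{proof}

\begin{corollary}[Reciprocal systems]\label{cor:recip}
For every trajectory of a reciprocal system:
\begin{enumerate}
\item the agreement time is at most $C\Lambda n^2+1$, and at most $C\Lambda n^2$
  edge changes ever occur; and
\item for $0<\delta<1$, there are at most $C\Lambda\delta^{-3}$ times at which
  more than $\delta n^2$ edges are longer than $\delta\rmin$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $B(T)=0$. Each time counted in the second
statement has $E(t)\ge\delta^3n^2$.
\end{proof}

The second statement says that approximate agreement takes a time that is
bounded independently of the number of agents.

\begin{corollary}[SBC and SBI systems]\label{cor:SBC}
Suppose that an SBC or SBI trajectory never reaches an agreement opinion vector.
Then, for all $t_0\ge0$ and $T\ge2CL^6n^2$,
\[
 \frac1T\sum_{t=t_0}^{t_0+T}b(t)\ge\frac1{2CL^6}.
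\]
\end{corollary}
\begin{proof}
The diameter does not increase, so Theorem~\ref{thm:main}\ref{main3} holds with
the same $L$ for the trajectory started at $t_0$.
\end{proof}

The linear dependence on $B(T)$ cannot be improved. Indeed, the SBC system with
bounds $(1/4,1,1/4)$ from \cite{MB} has the fixed point $(0,1/2,1)$. It is not an
agreement opinion vector, and $B(T)=2(T+1)$.

\subsection{Opinion Spaces of Arbitrary Diameter}
We say that the components of an HK trajectory \emph{never rejoin} if, for all
$t$, every connected component at time $t+1$ is contained in a connected
component at time $t$.

\begin{theorem}[Cubic bound without rejoining]\label{thm:cubic}
In any dimension, an HK trajectory whose components never rejoin has agreement
time $O(n^2\min\{L,n\})$.
\end{theorem}

\begin{remark}
The hypothesis holds whenever the digraph stays connected. It also holds for
every scalar trajectory, since a gap longer than one cannot shrink. Scalar HK
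trajectories with agreement time $\Omega(n^3)$ exist \cite{Cubic}. Hence the
worst case under this hypothesis is $\Theta(n^3)$ in every dimension.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Fix an agent. Let $K(t)$ be its component, and let $D(t)$ be the diameter of the
opinions in $K(t)$. From time $t$ on, the agents of $K(t)$ form an HK system of
their own. Moreover, $D(t)$ is nonincreasing and $D(0)\le\min\{L,n\}$.

For $k\ge0$, let $I_k$ be the set of times with $2^k<D(t)\le2^{k+1}$. If
$t\in I_k$, a shortest path between two farthest agents of $K(t)$ has
$\ell>2^k$ edges, so $\ell\ge2$. As in \cite{Mar}, any two consecutive edges of
this path have total length more than one, and hence their squared lengths add
up to more than $1/2$. Counting both orientations, the activity within $K(t)$ is
at least $\lfloor\ell/2\rfloor\ge2^k/3$.

If $I_k$ is nonempty, apply Proposition~\ref{prop:HK} to $K(t_k)$, started at
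$t_k=\min I_k$. We get $|I_k|\,2^k/3\le26000\cdot4^{k+1}n^2$, that is,
$|I_k|=O(2^kn^2)$. Summing over the $k$ with $2^k<D(0)$ shows that $D(t)\le1$
after $O(n^2\min\{L,n\})$ steps. In the next step the component collapses to a
point, where it stays.
\end{proof}

\section{Slowly Converging Trajectories}\label{sec:slow}
We now show that the exponent of $n$ in Corollary~\ref{cor:recip} is optimal. Both
examples consist of two large clusters joined by a single edge, a variant of the
dumbbell of Wedin and Hegarty \cite{WH}. With equal bounds, such a configuration
survives for only $O(n)$ steps if left alone. We prolong its life by letting the
clusters absorb, at well-chosen times, agents that wait in new orthogonal
directions.

In this section $m$ is a large integer, and the constants in $O(\cdot)$ are
absolute. The absolute constant $C_0$ below is fixed in the proof of
Lemma~\ref{lem:kick}.

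\begin{definition}[Dumbbell]
Let $m\le M\le1.01m$. A \emph{dumbbell} of \emph{mass} $M$ and \emph{height}
$\eta$ consists of $M$ agents at a point $X$ (the \emph{core}), one agent at a
point $a$ (the \emph{satellite}), and their images under $x\mapsto-x$, where
\begin{equation}\label{eq:dumbbell}
 \|X\|=\frac12+\frac\eta m,\qquad
 \Big\|a-X+\frac eM\Big\|\le\frac{C_0}{m^2},\qquad e=\frac X{\|X\|}.
\end{equation}
\end{definition}

The satellite of a dumbbell satisfies
\begin{equation}\label{eq:norm}
 \|a\|=\frac12+\frac\eta m-\frac1M+O(m^{-2}).
\end{equation}

\begin{lemma}[Drift and kick]\label{lem:kick}
Let $m$ be sufficiently large. In the HK system with bound one, consider a
dumbbell of mass $M$ and height $\eta\in[0.6,0.9]$.
\begin{enumerate}
\item\label{drift} After one step, the agents form a dumbbell of mass $M$ and
  height $\eta-m/M^2+O(m^{-2})$.
\item\label{kick} Suppose that $M+2\le1.01m$. Let $p,q$ be orthonormal vectors
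  orthogonal to $X$ and $a$. Add four agents at $\pm f$ and $\pm g$, where
  \[
   f=a+p,\qquad g=a+\tfrac12p+w,\qquad w=0.9\,q+0.4\,e .
  \]
  After three steps, the agents form a dumbbell of mass $M+2$ and height
  $\eta+0.2\,m/M+O(m^{-1})$. Before that, the two satellites have norm
  $\|a\|+O(m^{-2})$, and all other agents have norm greater than $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The update preserves the symmetry $x\mapsto-x$, so we follow one half of the
agents. Since $0.99/m\le1/M\le1/m$,
\begin{equation}\label{eq:margins}
 \|X\|-\frac1M\le\frac12-\frac{0.09}m,\qquad
 2\|X\|-\frac1M\ge1+\frac{0.2}m .
\end{equation}
We also use $2X=e+O(m^{-1})$ throughout.

Regarding statement~\ref{drift}, inequalities \eqref{eq:margins} give
$\|2a\|<1$ and $\|X+a\|>1$. Thus the only edge between the halves joins the two
satellites. The core and the satellite move to
\[
 \frac{MX+a}{M+1}=X-\frac e{M^2}+O(m^{-3}),\qquad
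 \frac{MX}{M+2}=X-\frac eM+O(m^{-2}),
\]
respectively. This is a dumbbell of the stated height.

Regarding statement~\ref{kick}, let $X_k,a_k,f_k,g_k$ be the positions after $k$
steps, and note that $\|w\|^2=0.97$.

\emph{First step.} The point $f$ is at distance one from $a$, and at distance
more than one from every other point orthogonal to $p$. The point $g$ is at
distance at least $\sqrt{1.06}$ from every point orthogonal to $p$ and $q$, and
$\|f-g\|^2=1.22$. Both $f$ and $g$ are at distance more than one from $-f$ and
$-g$. Hence the only additional edge in our half joins $f$ to $a$, and
\[
 X_1=X+O(m^{-2}),\qquad a_1=X+\frac{p-e}M+O(m^{-2}),\qquad
 f_1=a+\frac p2,\qquad g_1=g .
\]

\emph{Second step.} Within our half, $f_1$ is joined to all agents, and $g_1$ is
joined only to $f_1$ and itself. The satellite has norm and $e$-coordinate equal
to $\|X\|-1/M+O(m^{-2})$, while $X_1$ and $g_1$ have $e$-coordinates at least
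$\|X\|-O(m^{-2})$. The $e$- and $p$-coordinates show that $f_1$ is at distance at
least $\sqrt{5/4}-O(m^{-1})$ from the other half. By \eqref{eq:margins}, the only
edge between the halves still joins the satellites. Therefore
$g_2=a+(p+w)/2$ and, up to errors $O(m^{-2})$,
\[
 X_2=X+\frac p{2M},\qquad a_2=X+\frac{p/2-e}M,\qquad f_2=X+\frac{p+w}M .
\]

\emph{Third step.} Our half is now a complete graph, because $\|p+w\|^2/4<1/2$.
The satellite again has norm and $e$-coordinate equal to $\|X\|-1/M+O(m^{-2})$,
and the other agents of this half have $e$-coordinates at least
$\|X\|-O(m^{-2})$. By \eqref{eq:margins}, the only edge between the halves joins
the satellites. The core, $f_2$, and $g_2$ thus have the same neighbors, and they
merge at
\[
 X_3=X+\frac{p+w/2}M+O(m^{-2}).
\]
The satellite moves to
\[
 a_3=\frac{(M+3)X_3-a_2}{M+4}=X_3-\frac eM+O(m^{-2}).
\]
Since $\|X_3\|=\|X\|+0.2/M+O(m^{-2})$ and $X_3/\|X_3\|=e+O(m^{-1})$, this is a
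dumbbell of the stated mass and height. The claims about norms follow from the
displayed positions.

Finally, once the edges are known, the estimate \eqref{eq:dumbbell} for the new
satellite uses only $\|a-X\|\le2/m$, in both statements. Its constant therefore
does not depend on $C_0$. We take $C_0$ larger than this constant, and then take
$m$ large.
\end{proof}

\begin{theorem}[Optimality of the quadratic bound]\label{thm:lower}
There is $c>0$ such that, for all sufficiently large $n$, the agreement time is
at least $cn^2$ for:
\begin{enumerate}
\item\label{low1} some scalar reciprocal system with $r_{ij}=\min\{r_i,r_j\}$,
  $r_i\in\{1,2\}$, and $L\le4$; and
\item\label{low2} some HK system with $d\le n$ and $L\le3$.
\end{enumerate}
\end{theorem}

\begin{remark}[Interpretation of Theorem~\ref{thm:lower}]
Fix $L_0\ge4$ and consider systems with $L\le L_0$. The worst-case agreement time
of reciprocal systems is $\Theta(n^2)$ in each dimension. The worst-case
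agreement time of HK systems, taken over all dimensions, is also $\Theta(n^2)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Regarding statement~\ref{low1}, let $m=\lfloor n/2\rfloor-1\ge2$. At each of the
points $\pm1$, place $m$ agents with bound one and one agent with bound two. If
$n$ is odd, place the last agent at $3$ with bound one; it stays isolated. Let
$\pm\alpha$ be the opinions of the two groups of $m$ agents, and $\pm\beta$ the
opinions of the two agents with bound two. Initially,
\begin{equation}\label{eq:inv}
 \frac m{m+2}\,\alpha\le\beta\le\alpha\le1 .
\end{equation}
If \eqref{eq:inv} holds and $\alpha\ge3/4$, then $\alpha+\beta>1$, and the only
edge between the two sides joins $\beta$ to $-\beta$. The new values are
$(m\alpha+\beta)/(m+1)$ and $m\alpha/(m+2)$. They satisfy \eqref{eq:inv} again,
and $\alpha$ has decreased by at most $2/m^2$. Hence an edge of positive length
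persists for at least $m^2/8$ steps.

Regarding statement~\ref{low2}, let $m=\lfloor n/3\rfloor$ and
$S=\lfloor\gamma m\rfloor$, where the absolute constant $0<\gamma\le1/300$ is
chosen below. Take orthonormal vectors $e_0,e_*,p_1,q_1,\dots,p_S,q_S$. We build
initial configurations $\Sigma_0,\dots,\Sigma_S$, adding four agents at a time,
and times $\tau_0<\dots<\tau_S$. The trajectory of $\Sigma_k$, whose satellite is
denoted by $a(t)$, will have these properties:
\begin{itemize}
\item[(a)] it lies in the span of $e_0,p_1,q_1,\dots,p_k,q_k$;
\item[(b)] at time $\tau_k\ge km/10$ it is a dumbbell of mass $m+2k$;
\item[(c)] at all times before $\tau_k$, all agents have norm greater than
  $\|a(\tau_k)\|$; and
\item[(d)] $0\le\|a(0)\|-\|a(\tau_k)\|\le C_1k/m^2$, where $C_1$ is an absolute
  constant independent of $\gamma$.
\end{itemize}
Let $\Sigma_0$ be the dumbbell of mass $m$ with $X=(1/2+0.65/m)e_0$ and
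$a=X-e_0/m$, and let $\tau_0=0$. Then (a)--(d) hold for $k=0$.

Suppose that they hold for some $k<S$. We choose $\gamma$ so that
$C_1\gamma\le0.01$. By (d) and \eqref{eq:norm}, the height $\eta_k$ at time
$\tau_k$ lies in $[0.62,0.66]$. Compute the points $\pm f,\pm g$ of
Lemma~\ref{lem:kick}\ref{kick} from the dumbbell at time $\tau_k$, with
$p=p_{k+1}$ and $q=q_{k+1}$. We obtain $\Sigma_{k+1}$ by adding agents at these
four points at time zero.

The new agents are isolated before time $\tau_k$. Indeed, they are not joined to
one another. If $y$ is any opinion in the trajectory of $\Sigma_k$ before
$\tau_k$, then (a) and (c) give
\[
 \|f-y\|^2=1+\|a(\tau_k)-y\|^2>1,\qquad \|g-y\|^2\ge1.06,
\]
and likewise for $-f$ and $-g$. Thus the old agents move exactly as before up to
time $\tau_k$, and Lemma~\ref{lem:kick}\ref{kick} applies at that time. At time
$\tau_k+3$ we have a dumbbell of mass $m+2k+2$, with height between
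$\eta_k+0.19$ and $0.87$. The smallest norm $\mu$ of any agent up to time
$\tau_k+2$ satisfies $0\le\|a(\tau_k)\|-\mu=O(m^{-2})$.

By Lemma~\ref{lem:kick}\ref{drift}, the height $\eta(t)$ now decreases by between
$0.9/m$ and $1.1/m$ per step, as long as it is at least $0.6$. Meanwhile,
\eqref{eq:norm} gives
\[
 \|a(t)\|=\|a(\tau_k)\|+\frac{\eta(t)-\eta_k}m+O(m^{-2}).
\]
Let $\tau_{k+1}$ be the first time $t\ge\tau_k+3$ with $\|a(t)\|<\mu$. It occurs
when $\eta(t)=\eta_k+O(m^{-1})$, and in particular before the height falls below
$0.6$. Hence $\tau_{k+1}-\tau_k\ge m/10$ and
$0\le\|a(\tau_k)\|-\|a(\tau_{k+1})\|\le C_1/m^2$, where $C_1$ depends only on the
constants in \eqref{eq:norm} and Lemma~\ref{lem:kick}. Property (c) holds by the
choice of $\tau_{k+1}$, since the cores have norm greater than $1/2$. This
completes the induction.

The configuration $\Sigma_S$ has $2m+2+4S\le n$ agents, all of norm less than
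$3/2$. Place the remaining agents at $\frac32e_*$, where they never meet the
others. Then $L\le3$ and $d=2S+2\le n$. At time $\tau_S\ge Sm/10$ the two
satellites are still joined by an edge of positive length.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}
We have determined the order of the worst-case convergence time of reciprocal
bounded confidence systems in a bounded opinion space. It is quadratic in the
number of agents, in every dimension, and the same order is optimal among
dimension-free bounds for the HK model. For SBC and SBI systems, where
convergence can fail, the time before agreement and the changes of topology are
controlled linearly by the number of one-way edges.

Our bounds are shown to be sharp in $n$, but not in $L$. In particular, if $L$ is
of order $n$ and components rejoin, the bound $O(L^2n^2)$ does not improve on
$O(n^4)$. The lower bound for the HK model uses a dimension that grows with $n$,
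and we do not know whether HK systems are faster when both $L$ and $d$ are fixed.
Lastly, we give no a priori bound on $B(T)$. Such a bound, for any class of SBC
or SBI systems, would immediately bound their agreement time.

\begin{thebibliography}{99}
\small
\bibitem{BBCN} A.~Bhattacharyya, M.~Braverman, B.~Chazelle, and H.~L. Nguyen,
\emph{On the convergence of the Hegselmann--Krause system}, in Proc. 4th
Innovations in Theoretical Computer Science, 2013, pp.~61--66.

\bibitem{CW} B.~Chazelle and C.~Wang, \emph{Inertial Hegselmann--Krause systems},
IEEE Trans. Automat. Control, 62 (2017); arXiv:1502.03332.

\bibitem{Ete} S.~R. Etesami, \emph{A simple framework for stability analysis of
state-dependent networks of heterogeneous agents}, SIAM J. Control Optim., 57
(2019); arXiv:1810.00135.

\bibitem{EB} S.~R. Etesami and T.~Ba\c{s}ar, \emph{Game-theoretic analysis of the
Hegselmann--Krause model for opinion dynamics in finite dimensions}, IEEE Trans.
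Automat. Control, 60 (2015), pp.~1886--1897.

\bibitem{ET} S.~R. Etesami and B.~Touri, \emph{Heterogeneous Hegselmann--Krause
dynamics need not converge}, arXiv:2610.20783, 2026.

\bibitem{HOW1} P.~Hegarty, D.~Ognissanti, and E.~Wedin, \emph{Non-freezing of the
proximity digraph and non-pseudostable convergence in heterogeneous
Hegselmann--Krause models: Counterexamples to conjectures and results of
Mirtabatabaei and Bullo}, arXiv:2610.03229, 2026.

\bibitem{HOW2} P.~Hegarty, D.~Ognissanti, and E.~Wedin, \emph{Non-convergence in
heterogeneous Hegselmann--Krause dynamics: The bounded influence model},
arXiv:2610.37246, 2026.

\bibitem{HK} R.~Hegselmann and U.~Krause, \emph{Opinion dynamics and bounded
confidence: Models, analysis, and simulation}, J. Artif. Soc. Soc. Simul., 5
(2002), no.~3.

\bibitem{Cubic} \emph{A Hegselmann--Krause chain with cubic freezing time},
preprint, arXiv:2612.23998, 2026.

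\bibitem{Lor} J.~Lorenz, \emph{A stabilization theorem for dynamics of continuous
opinions}, Physica A, 355 (2005), pp.~217--223.

\bibitem{MBCF} S.~Mart\'inez, F.~Bullo, J.~Cort\'es, and E.~Frazzoli, \emph{On
synchronous robotic networks, Part II: Time complexity of rendezvous and
deployment algorithms}, IEEE Trans. Automat. Control, 52 (2007), pp.~2214--2226.

\bibitem{Mar} A.~Martinsson, \emph{An improved energy argument for the
Hegselmann--Krause model}, J. Difference Equ. Appl., 22 (2016);
arXiv:1501.02183.

\bibitem{MB} A.~Mirtabatabaei and F.~Bullo, \emph{Opinion dynamics in
heterogeneous networks: Convergence conjectures and theorems}, SIAM J. Control
Optim., 50 (2012), pp.~2763--2785.

\bibitem{MT} S.~Mohajer and B.~Touri, \emph{On convergence rate of scalar
Hegselmann--Krause dynamics}, arXiv:1211.4189, 2012.

\bibitem{OT} A.~Olshevsky and J.~N. Tsitsiklis, \emph{Degree fluctuations and the
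convergence time of consensus algorithms}, IEEE Trans. Automat. Control, 58
(2013), pp.~2626--2631.

\bibitem{PZ} A.~V. Proskurnikov and I.~Zabarianska, \emph{Cycles of arbitrary
period in multidimensional heterogeneous Hegselmann--Krause dynamics},
arXiv:2611.21656, 2026.

\bibitem{RMF} M.~Roozbehani, A.~Megretski, and E.~Frazzoli, \emph{Lyapunov
analysis of quadratically symmetric neighborhood consensus algorithms}, in Proc.
47th IEEE Conference on Decision and Control, 2008.

\bibitem{WH} E.~Wedin and P.~Hegarty, \emph{A quadratic lower bound for the
convergence rate in the one-dimensional Hegselmann--Krause bounded confidence
dynamics}, Discrete Comput. Geom., 53 (2015), pp.~478--486.
\end{thebibliography}

\end{document}
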